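# The isomorphic types of $H^1(X,d,\mu)$: an elementary proof

Claude

*Autonomous unpublished manuscript*

*Keywords: Hardy space, space of homogeneous type, isomorphic classification*

## 1. Introduction

This note gives a short proof of P. F. X. Müller's theorem [Mü4] that an infinite dimensional atomic Hardy space on a space of homogeneous type is isomorphic to dyadic $H^1$, to $(\sum H^1_n)_{\ell^1}$ or to $\ell^1$. The theorem grew out of Maurey's isomorphism between classical and dyadic $H^1$ [Ma] and the bases of Carleson [C] and Wojtaszczyk [W]; a partial result is in [Mü3]. The point masses of $\mu$ and a Carleson packing condition decide which space occurs (Theorem 9).

The proof in [Mü4] builds a Franklin-type system from the inverse square root of a Gram matrix and estimates it by molecules. It also imports the classifications of [Mü1] and [Mü2], and a complemented embedding of $H^1(X,d,\mu)$ into martingale $H^1$. Today one could start instead from the wavelets of Auscher and Hytönen [A-H] and the resulting descriptions of $H^1$ in [F-Y] and [H]. That route also needs inverse square roots and molecules, and it adds random cubes.

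None of these tools is needed. We compare $H^1(X,d,\mu)$ with a sequence space in three steps.

- An algebraic identity, (3.3) below, expands every $f\in H^1$ in boundedly supported Lipschitz functions of mean zero. It makes $H^1$ complemented in a finite power of the sequence space (Section 3).
- Haar functions, tested against differences of two tent functions, give a triangular matrix. On every $m$-th generation this matrix is close to the identity, which yields the opposite embedding (Section 4).
- The sequence space is spanned by a subsequence of the ordinary Haar system. Such subsequences were classified in [Mü2], and we include a proof of what we need (Section 5).

The averaging operators of Section 3 and the passage to every $m$-th generation come from [Mü4]. The sequence space, Lemma 2 and the scheme of Theorem 3 follow Frazier and Jawerth [F-J]. Differences of neighbouring averages are used in [B-S-S] for spaces of positive smoothness. The point of (3.3), which we have not seen elsewhere, is that both factors of each term have mean zero.

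Apart from textbook facts, we quote only the standard properties of homogeneous spaces listed at the start of Section 2 and Pełczyński's decomposition method.

## 2. Preliminaries concerning cubes and sequence spaces

**Definition and Notation.** Let $d$ be a quasi-metric on $X$, and let $\mu$ be a Borel measure, or its completion, with
$$0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty .$$
This covers the normal spaces of order $\alpha$ considered in [Mü4]. Point masses and $\mu(X)=\infty$ are allowed. Scalars are real and $\langle f,g\rangle=\int fg\,d\mu$.

An *atom* is a function $a$ supported in a ball $B$, with $\int a\,d\mu=0$ and $\|a\|_2\le\mu(B)^{-1/2}$. The space $H^1=H^1(X,d,\mu)\subset L^1$ consists of the sums $\sum\lambda_ia_i$ of atoms with $\sum|\lambda_i|<\infty$. Its norm is the infimum of $\sum|\lambda_i|$. Atoms normalized in $L^\infty$ give the same space [C-W, Theorem A].

Some positive power of $d$ is equivalent to a metric [M-S]. Passing to that metric only renorms $H^1$ and replaces the number $q$ below by a power. We therefore assume that $d$ is a metric.

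We write $Y\prec Z$ if $Y$ is isomorphic to a complemented subspace of $Z$, that is, if the identity of $Y$ factors through $Z$.

**Theorem 1** ([Ch], [H-K, Theorem 2.2]). *There are constants $0<q<1$ and $0<\kappa_0\le\kappa_1$ and countable Borel partitions $\mathcal D_k$, $k\in\mathbb Z$, of $X$ with the following properties. Each $\mathcal D_{k+1}$ refines $\mathcal D_k$, and each "cube" $Q\in\mathcal D_k$ has a centre $z$ with*
$$B(z,\kappa_0q^k)\subset Q\subset B(z,\kappa_1q^k).$$

Fix any such system. Christ's cubes, which are used in [Mü4], form one after a null set is deleted from $X$. We use the following consequence of doubling without further mention. For fixed $\lambda\ge1$, a ball of radius $\lambda q^k$ meets boundedly many cubes of $\mathcal D_k$, and their measures are comparable to that of the ball.

Let $\mathcal E$ be the collection of cubes that split: $Q\in\mathcal E$ if $Q\in\mathcal D_k\setminus\mathcal D_{k+1}$ for some $k$. This $k=k(Q)$ is unique. Put $\ell(Q)=q^{k(Q)}$, and let $z_Q$ be the centre of $Q$ in generation $k(Q)$. The *children* of $Q$ are the cubes of $\mathcal D_{k(Q)+1}$ inside it. There are at least two, so for some $\gamma>0$ every child $Q'$ satisfies
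$$\gamma\mu(Q)\le\mu(Q')\le(1-\gamma)\mu(Q).\tag{2.1}$$
The cubes not in $\mathcal E$ are single points.

**Sequence spaces.** A countable collection $\mathcal F$ of sets of finite positive measure is *nested* if any two members are disjoint or one contains the other. Let $s(\mathcal F)$ be the Banach space of sequences $c=(c_Q)_{Q\in\mathcal F}$ with
$$\|c\|=\int\Big(\sum_{Q\in\mathcal F}c_Q^2\,\mathbf 1_Q\Big)^{1/2}d\mu<\infty .$$
The unit vectors $e_Q$ form a 1-unconditional basis, and $\|e_Q\|=\mu(Q)$. The dyadic subintervals of $[0,1)$, with Lebesgue measure, give dyadic $H^1$, denoted $H^1(\delta)$. Those of length at least $2^{-n}$ give $H^1_n$.

We have the two elementary estimates
$$\|c\|^2\le\mu(G)\sum c_Q^2\,\mu(Q)\quad\text{if $c_Q=0$ unless $Q\subset G$},\tag{2.2}$$
$$\sum_{Q\in\mathcal G}|c_Q|\,\mu(Q)\le\|c\|\quad\text{if the members of $\mathcal G\subset\mathcal F$ are disjoint}.\tag{2.3}$$
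A *discrete atom over* $R\in\mathcal F$ is a finitely supported $c$ such that $c_Q=0$ unless $Q\subset R$, and $\sum c_Q^2\mu(Q)\le1/\mu(R)$. By (2.2) its norm is at most 1.

Let $\mathcal F^\infty$ be the set of points that lie in an infinite, strictly decreasing sequence of members of $\mathcal F$. Put
$$\operatorname{Car}(\mathcal F)=\sup_{R\in\mathcal F}\frac1{\mu(R)}\sum_{Q\in\mathcal F,\ Q\subset R}\mu(Q).$$
If $\operatorname{Car}(\mathcal F)<\infty$, then $\mu(\mathcal F^\infty)=0$ by the Borel–Cantelli lemma. To an infinite $\mathcal F$ we may therefore attach the *model space*
$$Z(\mathcal F)=\begin{cases}H^1(\delta)&\text{if }\mu(\mathcal F^\infty)>0,\\ (\sum H^1_n)_{\ell^1}&\text{if }\mu(\mathcal F^\infty)=0\text{ and }\operatorname{Car}(\mathcal F)=\infty,\\ \ell^1&\text{if }\operatorname{Car}(\mathcal F)<\infty.\end{cases}$$

**Lemma 2.** *Let $\mathcal F$ be nested.*

*(a) Suppose a linear map from the finitely supported sequences into a Banach space is bounded by $M$ on the discrete atoms. Then it extends to $s(\mathcal F)$ with norm at most $CM$, where $C$ is absolute.*

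*(b) If $F_Q\subset Q$ and $\mu(F_Q)\ge\eta\mu(Q)$ for all $Q$, with $\eta>0$, then $\|c\|\le C_\eta\int(\sum c_Q^2\mathbf 1_{F_Q})^{1/2}d\mu$.*

*(c) $\operatorname{Car}(\mathcal F)<\infty$ if and only if the normalized unit vectors are equivalent to the unit vector basis of $\ell^1(\mathcal F)$.*

**Proof.** Let $c$ be finitely supported. Put $g=(\sum c_Q^2\mathbf 1_{F_Q})^{1/2}$ and $\Omega_j=\{g>2^j\}$. If $c_Q\ne0$, let $j(Q)$ be the largest integer $j$ with $\mu(Q\cap\Omega_j)>\frac\eta2\mu(Q)$. It exists because $g$ is bounded and $g\ge|c_Q|$ on $F_Q$.

For each $j$, and each maximal member $R$ of $\{Q:j(Q)=j\}$, let $\mathcal G_{j,R}=\{Q\subset R:j(Q)=j\}$. Every $Q\in\mathcal G_{j,R}$ satisfies $\mu(F_Q\setminus\Omega_{j+1})\ge\frac\eta2\mu(Q)$. Hence
$$\frac\eta2\sum_{Q\in\mathcal G_{j,R}}c_Q^2\,\mu(Q)\le\int_{R\setminus\Omega_{j+1}}g^2\,d\mu\le4^{j+1}\mu(R).$$
So the restriction of $c$ to $\mathcal G_{j,R}$ is $\lambda_{j,R}=(2/\eta)^{1/2}2^{j+1}\mu(R)$ times a discrete atom. For fixed $j$ the sets $R$ are disjoint, so their total measure is at most $\frac2\eta\mu(\Omega_j)$. Therefore
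$$\sum_{j,R}\lambda_{j,R}\le C_\eta\sum_j2^j\mu(\Omega_j)\le2C_\eta\int g\,d\mu .$$
This proves (b), and with $F_Q=Q$ it proves (a).

For (c), note that $\|c\|\le\sum|c_Q|\mu(Q)$ always holds. On a discrete atom the right side is at most $\operatorname{Car}(\mathcal F)^{1/2}$, so (a) gives one implication. Conversely, suppose $\sum|c_Q|\mu(Q)\le M\|c\|$ for all $c$. Take for $c$ the indicator of finitely many members inside $R$. By (2.2), their measures add up to at most $M^2\mu(R)$. ∎

## 3. A smooth reproducing formula in $H^1(X,d,\mu)$

Call $(\psi_Q)_{Q\in\mathcal E}$ a *bump system* if there is an $L\ge1$ such that, for all $Q$,
$$\psi_Q=0\text{ outside }B(z_Q,L\ell(Q)),\qquad|\psi_Q|\le L,\qquad\operatorname{Lip}\psi_Q\le\frac L{\ell(Q)},\qquad\int\psi_Q\,d\mu=0 .$$

**Theorem 3.** *For every bump system, the operators*
$$S_\psi c=\sum_Qc_Q\psi_Q,\qquad T_\psi f=\Big(\frac{\langle f,\psi_Q\rangle}{\mu(Q)}\Big)_{Q\in\mathcal E}$$
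*are bounded from $s(\mathcal E)$ to $H^1$ and from $H^1$ to $s(\mathcal E)$, respectively.*

**Proof.** Let $k(P)=k(Q)+j$ with $j\ge0$. Then
$$|\langle\psi_P,\psi_Q\rangle|=|\langle\psi_P,\psi_Q-\psi_Q(z_P)\rangle|\le Cq^j\mu(P),$$
and the left side vanishes unless $d(z_P,z_Q)<2L\ell(Q)$. Fix $j$. Each $P$ has boundedly many such partners $Q$, and the partners $P$ of a given $Q$ have total measure at most $C\mu(Q)$. Using $2|c_Pc_Q|\le c_P^2+c_Q^2$ and summing over $j$, we get the first of the inequalities
$$\Big\|\sum c_Q\psi_Q\Big\|_2^2\le C\sum c_Q^2\,\mu(Q),\qquad\sum(T_\psi f)_Q^2\,\mu(Q)\le C\|f\|_2^2 .\tag{3.1}$$
The second follows by duality.

If $c$ is a discrete atom over $R$, then $S_\psi c$ has mean zero and is supported in $B(z_R,C\ell(R))$. By (3.1) it is a bounded multiple of an atom. So $S_\psi$ is bounded by Lemma 2(a).

Now let $a$ be an atom supported in $B(x,r)$. The cubes with $\ell(Q)\le r$ and $\langle a,\psi_Q\rangle\ne0$ lie in $B(x,Cr)$. By (2.2) and (3.1), this part of $T_\psi a$ has norm at most $C$. Each generation with $\ell(Q)>r$ contributes boundedly many nonzero terms, each of norm
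$$|\langle a,\psi_Q\rangle|=|\langle a,\psi_Q-\psi_Q(x)\rangle|\le Lr/\ell(Q).$$
Summing a geometric series gives $\|T_\psi a\|\le C$. Finally, the coordinates of $T_\psi$ are continuous on $L^1$, so $T_\psi(\sum\lambda_ia_i)=\sum\lambda_iT_\psi a_i$ for every atomic decomposition. ∎

**Theorem 4.** *There are bump systems $\psi^1,\dots,\psi^N$ and $\tilde\psi^1,\dots,\tilde\psi^N$ such that $\sum_{i=1}^NS_{\tilde\psi^i}T_{\psi^i}$ is the identity of $H^1$. In particular, $H^1\prec s(\mathcal E)^N$.*

**Proof.** *Averaging operators.* For $P\in\mathcal D_k$ put
$$\theta^k_P=\big(1-q^{-k}\operatorname{dist}(\cdot,P)\big)_+,\qquad\varphi^k_P=\theta^k_P\Big/\sum_{P'\in\mathcal D_k}\theta^k_{P'} .$$
The denominator lies between $1$ and $C$. Thus $(\varphi^k_P)_P$ is a partition of unity with $\operatorname{Lip}\varphi^k_P\le Cq^{-k}$, and $\int\varphi^k_P\,d\mu$ is comparable to $\mu(P)$. Write $\bar\varphi=\varphi/\int\varphi\,d\mu$, and let $f\otimes g$ denote the kernel $f(x)g(y)$. Let $A_k$ be the operator with the symmetric kernel
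$$A_k=\sum_{P\in\mathcal D_k}\varphi^k_P\otimes\bar\varphi^k_P .$$

Each $A_k$ is a contraction on $L^1$. As $k\to\infty$, we have $A_kf\to f$ in $L^1$ for boundedly supported Lipschitz functions $f$, and hence for all $f\in L^1$. If $a$ is an atom supported in a ball of radius $r<q^k$, then
$$\|A_ka\|_1\le\sum_P|\langle a,\varphi^k_P\rangle|\le Crq^{-k}.$$
Consequently, for every atom $a$,
$$A_na-A_{-n}a\to a\quad\text{in }L^1\quad(n\to\infty).\tag{3.2}$$

*The identity.* For $P\in\mathcal D_k$ and $Q\in\mathcal D_{k+1}$, abbreviate $\varphi=\varphi^k_P$ and $\chi=\varphi^{k+1}_Q$, and set
$$u=\bar\chi-\bar\varphi,\qquad v=\varphi\chi-\tfrac12\langle\varphi,\chi\rangle(\bar\chi+\bar\varphi).$$
Both functions have mean zero. We claim that
$$A_{k+1}-A_k=\sum_{P\in\mathcal D_k}\ \sum_{Q\in\mathcal D_{k+1}}(u\otimes v+v\otimes u).\tag{3.3}$$
Indeed, each summand equals
$$u\otimes\varphi\chi+\varphi\chi\otimes u-\langle\varphi,\chi\rangle(\bar\chi\otimes\bar\chi-\bar\varphi\otimes\bar\varphi).$$
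Since $\sum_P\varphi=\sum_Q\chi=1$, each of the three expressions
$$u\otimes\varphi\chi,\qquad\varphi\chi\otimes u,\qquad\langle\varphi,\chi\rangle(\bar\chi\otimes\bar\chi-\bar\varphi\otimes\bar\varphi)$$
sums to $A_{k+1}-A_k$. All these sums are locally finite, so (3.3) follows.

*Indexing by $\mathcal E$.* Discard the triples $(k,P,Q)$ for which $u=0$ or $v=0$. Fix $k_0\ge1$ with $\kappa_0q^{-k_0}\ge2\kappa_1+1$. For each remaining triple there is an $R\in\mathcal E$ with
$$P\subset R,\qquad k-k_0\le k(R)\le k .$$
Suppose not. Then $P$ belongs to both $\mathcal D_{k-k_0}$ and $\mathcal D_{k+1}$. It contains a ball of radius $\kappa_0q^{k-k_0}$ and has diameter at most $2\kappa_1q^k$, so its distance from $X\setminus P$ is at least $q^k$. Hence $\varphi^k_P=\varphi^{k+1}_P=\mathbf 1_P$. This gives $u=0$ if $Q=P$ and $v=0$ if $Q\ne P$, a contradiction.

Assign one such $R$ to each triple. Since $v\ne0$ forces $\operatorname{dist}(P,Q)<2q^k$, each $R$ receives boundedly many triples. The measures of $P$, $Q$ and $R$ are comparable, and $0\le\langle\varphi,\chi\rangle\le\mu(P)\,C$. So $\mu(R)u$ and $v$ satisfy the bump conditions for $R$, with a uniform $L$.

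List the pairs $(\mu(R)u,v)$ and $(v,\mu(R)u)$ belonging to $R$ as $(\psi^i_R,\tilde\psi^i_R)$, $1\le i\le N$, filling unused places with zeros. Let $a$ be an atom. By Theorem 3, the series
$$\sum_{i=1}^N\sum_{R\in\mathcal E}\frac{\langle a,\psi^i_R\rangle}{\mu(R)}\,\tilde\psi^i_R$$
converges unconditionally in $H^1$. By (3.3), the terms that come from triples with $-n\le k<n$ add up to $A_na-A_{-n}a$. By (3.2), the sum of the series is $a$. Atoms span a dense subspace of $H^1$, so the proof is complete. ∎

## 4. Complemented Haar systems in $H^1(X,d,\mu)$

**Theorem 5.** *There is an $m\in\mathbb N$ such that each of the collections*
$$\mathcal E_r=\{Q\in\mathcal E:k(Q)\equiv r\bmod m\},\qquad1\le r\le m,$$
*satisfies $s(\mathcal E_r)\prec H^1$.*

**Proof.** For $Q\in\mathcal E$ choose two children $Q'$ and $Q''$, with centres $z'$ and $z''$. Let $\beta'$ be the tent function $(\kappa_0q\,\ell(Q)-d(\cdot,z'))_+$, normalized to have integral 1. It vanishes outside $Q'$. Define $\beta''$ in the same way, and put
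$$h_Q=\frac{\mu(Q'')\mathbf 1_{Q'}-\mu(Q')\mathbf 1_{Q''}}{\mu(Q')+\mu(Q'')},\qquad\psi_Q=\mu(Q)(\beta'-\beta'').$$
Then $(\psi_Q)$ is a bump system, and $\psi_Q$ vanishes outside $Q$.

The $h_Q$ are orthogonal, have mean zero and satisfy $|h_Q|\le\mathbf 1_Q$. Hence $Sc=\sum c_Qh_Q$ sends discrete atoms to bounded multiples of atoms, and $S:s(\mathcal E_r)\to H^1$ is bounded. Let $T:H^1\to s(\mathcal E_r)$ be $T_\psi$ followed by restriction to $\mathcal E_r$. It suffices to show that $TS$ is invertible when $m$ is large.

The values of $h_Q$ on $Q'$ and $Q''$ differ by 1, so $\langle h_Q,\psi_Q\rangle=\mu(Q)$. If $P\not\subset Q$, then $h_P$ is constant on $Q$, so $\langle h_P,\psi_Q\rangle=0$. If $P\subset Q$ and $k(P)=k(Q)+j$, then
$$|\langle h_P,\psi_Q\rangle|=|\langle h_P,\psi_Q-\psi_Q(z_P)\rangle|\le Cq^j\mu(P).$$
For $c\in s(\mathcal E_r)$ finitely supported, we therefore have, coordinatewise,
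$$|TSc-c|\le C\sum_{j\ge m}q^jM_jc,\qquad(M_jc)_Q=\frac1{\mu(Q)}\sum_{\substack{P\subset Q\\ k(P)=k(Q)+j}}|c_P|\,\mu(P).$$

Let $c$ be a discrete atom over $R$. By the Cauchy–Schwarz inequality, the restriction of $M_jc$ to the cubes $Q\subset R$ is again a discrete atom. Any other nonzero entry has $Q\supset R$ and $k(R)-j\le k(Q)<k(R)$. There are at most $j$ such entries, and each has norm at most 1 by (2.3). Thus $\|M_jc\|\le j+1$, and Lemma 2(a) gives
$$\|TS-\mathrm{Id}\|\le C\sum_{j\ge m}(j+1)q^j,$$
with $C$ independent of $m$ and $r$. This is less than 1 for large $m$. ∎

## 5. Collections of dyadic intervals

In this section $\mathcal A$ denotes a collection of dyadic subintervals of $[0,1)$. Thus $\mathcal A^\infty$ is the set of points that lie in infinitely many of its members. Passing to maximal intervals shows that Car is subadditive on such collections.

**Lemma 6.** *Let $\mathcal E$ be infinite. There are a bijection $Q\mapsto J_Q$ of $\mathcal E$ onto some $\mathcal A$, and weights $w_Q>0$, such that $e_Q\mapsto w_Qe_{J_Q}$ defines an isomorphism of $s(\mathcal E)$ onto $s(\mathcal A)$. Moreover, $Z(\mathcal A)=Z(\mathcal E)$.*

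**Proof.** First consider $\mathcal E|R=\{Q\in\mathcal E:Q\subset R\}$ for one $R\in\mathcal E$. Take a half-open interval $I_R$ whose closure lies in the interior of $[0,1)$. Multiply $\mu$ by a constant so that $\mu(R)=|I_R|$; this only affects the weights.

Divide $I_R$ into half-open intervals $I_Q$ of length $\mu(Q)$, one for each child $Q$ of $R$. Repeat with each child that belongs to $\mathcal E$. The map $Q\mapsto I_Q$ preserves inclusion, disjointness and measure, so it identifies $s(\mathcal E|R)$ isometrically with $s(\{I_Q:Q\in\mathcal E|R\})$.

For $Q\in\mathcal E|R$, let $x_Q$ be a point where the intervals of two children of $Q$ meet. After a small common translation, no $x_Q$ is a dyadic rational. Let $J_Q$ be the largest dyadic interval with $x_Q\in J_Q\subset I_Q$. It is not contained in the interval of any child, so $Q\mapsto J_Q$ is injective. By (2.1), $|J_Q|\ge\frac\gamma2|I_Q|$. Lemma 2(b) now shows that $e_Q\mapsto e_{J_Q}$ is an isomorphism, with constants independent of $R$.

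Considering maximal cubes, we also get, for unions over $Q\in\mathcal E|R$,
$$\frac\gamma2\,\mu\Big(\bigcup_{k(Q)\ge k}Q\Big)\le\Big|\bigcup_{k(Q)\ge k}J_Q\Big|\le\mu\Big(\bigcup_{k(Q)\ge k}Q\Big).$$
Letting $k\to\infty$ shows that $(\mathcal E|R)^\infty$ is null exactly when $\{J_Q\}^\infty$ is null.

If $X$ is bounded, take $R=X$. Otherwise, call two members of $\mathcal E$ equivalent if they lie in a common member. Choose one cube from each class, and let $\mathcal T$ consist of all members of $\mathcal E$ that contain a chosen cube. Then $\mathcal T$ is a union of increasing chains, and cubes from different chains are disjoint. So $\operatorname{Car}(\mathcal T)\le1/\gamma$ by (2.1).

Every cube of $\mathcal E\setminus\mathcal T$ lies in a member of $\mathcal T$, and hence in a maximal member $R$ of $\mathcal E\setminus\mathcal T$. These $R$ are disjoint, and Lemma 2(c) gives
$$s(\mathcal E)\cong\ell^1(\mathcal T)\oplus\Big(\sum_Rs(\mathcal E|R)\Big)_{\ell^1}.$$
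Choose disjoint dyadic intervals, one to serve as $J_Q$ for each $Q\in\mathcal T$, and one for each $R$, inside which we carry out the construction above.

In both cases we obtain the required isomorphism, and $\mathcal E^\infty$ is null exactly when $\mathcal A^\infty$ is null. By Lemma 2(c), $\operatorname{Car}(\mathcal E)$ is finite exactly when $\operatorname{Car}(\mathcal A)$ is. ∎

The next two statements are known from [Mü2]. The construction goes back to Gamlen and Gaudet [G-G], and (5.1) is the compatibility condition of Jones [J].

**Lemma 7.** *(a) If $n\ge1$ and $\operatorname{Car}(\mathcal A)>n2^{n+1}$, then the identity of $H^1_n$ factors through $s(\mathcal A)$, with the product of the two norms bounded by an absolute constant.*

*(b) If $|\mathcal A^\infty|>0$, then $H^1(\delta)\prec s(\mathcal A)$.*

**Proof.** We shall choose collections $\mathcal G_0=\{K_0\},\mathcal G_1,\dots$ in $\mathcal A$, stopping at $\mathcal G_n$ in case (a). Each consists of disjoint intervals, and each member of $\mathcal G_{j+1}$ is strictly contained in a member of $\mathcal G_j$. After rescaling we may assume $K_0=[0,1)$.

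Write $I^+$ and $I^-$ for the halves of $I$. Put $\mathcal B_{[0,1)}=\mathcal G_0$ and, for $|I|=2^{-j}$,
$$\mathcal B_{I^\pm}=\{K'\in\mathcal G_{j+1}:K'\subset K^\pm\text{ for some }K\in\mathcal B_I\}.$$
The collections $\mathcal B_I$ with $|I|=2^{-j}$ partition $\mathcal G_j$. Let $B_I$ be the union of the intervals in $\mathcal B_I$. Each step keeps at most half of every interval, so
$$|K\cap B_I|\le|K|\,\frac{|I|}{|J|}\qquad(I\subset J,\ K\in\mathcal B_J).\tag{5.1}$$
In particular $|B_I|\le|I|$. Suppose for the moment that also
$$|B_I|\ge|I|/2\quad\text{for all }I\text{ under consideration}.\tag{5.2}$$

Let $\mathcal B=\bigcup_j\mathcal G_j$. Define $U$ from $H^1_n$ or $H^1(\delta)$ into $s(\mathcal B)$, and $V$ in the opposite direction, by
$$(Uc)_K=c_I\quad(K\in\mathcal B_I),\qquad(Vb)_I=\frac1{|B_I|}\sum_{K\in\mathcal B_I}b_K|K| .$$
Then $VU=\mathrm{Id}$, and the coordinates of $V$ are continuous by (2.3).

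If $c$ is a discrete atom over $J$, then (2.2) with $G=B_J$ gives $\|Uc\|\le1$. If $b$ is a discrete atom over $K\in\mathcal B_J$, then $(Vb)_I=0$ unless $I\subset J$. For $I\subset J$, the Cauchy–Schwarz inequality, (5.1) and (5.2) give
$$(Vb)_I^2\,|I|\le\frac{|I|\,|K\cap B_I|}{|B_I|^2}\sum_{K'\in\mathcal B_I}b_{K'}^2|K'|\le\frac{4|K|}{|J|}\sum_{K'\in\mathcal B_I}b_{K'}^2|K'| .$$
Summing over $I$ and using (2.2), we get $\|Vb\|\le2$. By Lemma 2(a), $U$ and $V$ are bounded by absolute constants. Since $s(\mathcal B)$ is 1-complemented in $s(\mathcal A)$, it remains to arrange (5.2).

(a) Let $\mathcal G_{j+1}$ consist of the maximal intervals of $\mathcal A$ that are strictly contained in a member of $\mathcal G_j$. For some choice of $K_0$, the collection $\mathcal G_n$ covers more than the fraction $1-2^{-n-1}$ of $K_0$. Otherwise iteration would give
$$\operatorname{Car}(\mathcal A)\le n\sum_{i\ge0}(1-2^{-n-1})^i=n2^{n+1}.$$
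Take such a $K_0$, and let $|I|=2^{-j}$ with $j\le n$. The other sets $B_{I'}$ with $|I'|=|I|$ have total measure at most $1-|I|$. Hence $|B_I|\ge|I|-2^{-n-1}\ge|I|/2$.

(b) Put $\varepsilon_j=2^{-j-3}$, and call $K\in\mathcal A$ *$j$-dense* if $|K\setminus\mathcal A^\infty|\le\varepsilon_j|K|$. By Lebesgue's density theorem, almost every point of $\mathcal A^\infty$ lies in arbitrarily short $j$-dense intervals, for every $j$. Let $K_0$ be $0$-dense. Let $\mathcal G_{j+1}$ consist of the maximal $(j+1)$-dense intervals that are strictly contained in a member of $\mathcal G_j$.

For $K\in\mathcal G_j$, the collection $\mathcal G_{j+1}$ covers almost all of $K^\pm\cap\mathcal A^\infty$, a set of measure at least $(\frac12-\varepsilon_j)|K|$. Hence $|B_I|\ge|I|\prod_{j\ge0}(1-2\varepsilon_j)\ge|I|/2$. ∎

**Theorem 8.** *If $\mathcal A$ is infinite, then $Z(\mathcal A)\prec s(\mathcal A)\prec Z(\mathcal A)$.*

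**Proof.**

**Case 1:** $|\mathcal A^\infty|>0$. Use Lemma 7(b) and the coordinate projection of $H^1(\delta)$ onto $s(\mathcal A)$.

**Case 2:** $|\mathcal A^\infty|=0$ and $\operatorname{Car}(\mathcal A)=\infty$. For integers $0=m_0<m_1<\cdots$ put
$$\mathcal A_n=\{I\in\mathcal A:2^{-m_n}<|I|\le2^{-m_{n-1}}\},\qquad\Omega_n=\bigcup\{I\in\mathcal A:|I|\le2^{-m_n}\}.$$
Deleting finitely many intervals leaves Car infinite. We can therefore choose the $m_n$ successively so large that
$$\operatorname{Car}(\mathcal A_n)>n2^{n+1},\qquad|\Omega_n|\le2^{-m_{n-1}-1}.$$

For $I\in\mathcal A_n$, the set $F_I=I\setminus\Omega_{n+1}$ has measure at least $|I|/2$ and lies in $\Omega_{n-1}\setminus\Omega_{n+1}$. No point belongs to more than two of the sets $\Omega_{n-1}\setminus\Omega_{n+1}$. By Lemma 2(b),
$$\|c\|\le\sum_n\big\|c|_{\mathcal A_n}\big\|\le C\int\sum_n\Big(\sum_{I\in\mathcal A_n}c_I^2\mathbf 1_{F_I}\Big)^{1/2}\le2C\|c\| .$$
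So $s(\mathcal A)\cong(\sum s(\mathcal A_n))_{\ell^1}$. Each $s(\mathcal A_n)$ is 1-complemented in $H^1_{m_n}$. By Lemma 7(a), the identity of $H^1_n$ factors through $s(\mathcal A_n)$ with uniform bounds. This gives both relations.

**Case 3:** $\operatorname{Car}(\mathcal A)<\infty$. This is Lemma 2(c). ∎

## 6. Dénouement

By (2.1), points of $\mathcal E^\infty$ have measure zero. Every other point is itself a cube, and so has positive measure. Hence $\mu(\mathcal E^\infty)>0$ exactly when $\mu$ is not purely atomic. Also, adding the one-point cubes to $\mathcal E$, as is done in [Mü4], changes $\operatorname{Car}(\mathcal E)$ by at most 1.

**Theorem 9** (Müller). *Let $(X,d,\mu)$ be a space of homogeneous type for which $H^1(X,d,\mu)$ is infinite dimensional. Then $H^1(X,d,\mu)$ is isomorphic to*

1. *$H^1(\delta)$, if $\mu(\mathcal E^\infty)>0$;*
2. *$(\sum H^1_n)_{\ell^1}$, if $\mu(\mathcal E^\infty)=0$ and $\operatorname{Car}(\mathcal E)=\infty$;*
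3. *$\ell^1$, if $\operatorname{Car}(\mathcal E)<\infty$.*

**Proof.** By Theorem 4, $\mathcal E$ is infinite. Put $Z=Z(\mathcal E)$ and $W=(Z\oplus Z\oplus\cdots)_{\ell^1}$.

First, $W\prec Z$. For $Z=\ell^1$ this is clear. For $Z=H^1(\delta)$, use the dyadic subintervals of $[2^{-n},2^{-n+1})$, $n\ge1$. For $Z=(\sum H^1_n)_{\ell^1}$, place the summands of $W$ in distinct summands of $Z$ of larger index.

Let $\mathcal A$ be given by Lemma 6, and let $\mathcal A^{(r)}$ be the image of the collection $\mathcal E_r$ of Theorem 5. The set $\mathcal A^\infty$ is the union of the $m$ sets $(\mathcal A^{(r)})^\infty$, and Car is subadditive. So some $\mathcal A^{(r)}$ is infinite and satisfies $Z(\mathcal A^{(r)})=Z(\mathcal A)=Z$. Theorems 4, 5 and 8 now give
$$W\prec Z\prec s(\mathcal A^{(r)})\cong s(\mathcal E_r)\prec H^1(X,d,\mu)\prec s(\mathcal E)^N\cong s(\mathcal A)^N\prec Z^N\prec W .$$

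Pełczyński's decomposition method [P] states that $W\prec Y\prec W$ implies $Y\cong W$ whenever $W\cong(W\oplus W\oplus\cdots)_{\ell^1}$. Our $W$ has this property. Taking $Y=Z$ and $Y=H^1(X,d,\mu)$, we conclude that $H^1(X,d,\mu)\cong Z$. ∎

**Remark.** When $\mu(X)<\infty$, one often admits the constant $1/\mu(X)$ as an atom. This adds one dimension, and the same chain applies with $Z^{N+1}$ in place of $Z^N$.

**Remark.** The three conditions are also necessary, because the three spaces are mutually non-isomorphic. The space $H^1(\delta)$ contains $\ell^2$, while the other two have the Schur property. Every normalized unconditional basis of $\ell^1$ is equivalent to the unit vector basis [L-P], and by Lemma 2(c) the natural basis of $(\sum H^1_n)_{\ell^1}$ is not.
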